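\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ball}{\mathbf{b}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\parent}{\overline{\mathrm{p}}}
\newcommand{\Insert}{\textsf{Insert}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{A Simple Construction of Net-Trees in Low Dimensional Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We give a short proof of the theorem of Har-Peled and Mendel that a
    net-tree for $n$ points of doubling dimension $\dim$ can be built in
    $2^{O(\dim)} n\log n$ expected time. The points are inserted in
    random order. Each one is located by a walk that moves only forward
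    in this order and jumps directly to the scale of its current
    distance. A telescoping sum shows that the walk has at most $3\ln n$
    steps in expectation, whatever the spread. The only auxiliary
    data-structure is a hash table.
\end{abstract}

\section{Introduction}

Many proximity problems on a finite metric space become easy once one
has a well separated sample of the points at every scale. The
\emph{net-tree} of Har-Peled and Mendel \cite{hm} stores such samples in
linear space. In metrics of low doubling dimension it plays the role of
the compressed quadtree, and it underlies algorithms for approximate
nearest neighbors, well-separated pair decompositions and spanners.

If the running time may depend on the \emph{spread} $\Phi$, the ratio of
the largest to the smallest distance, then a hierarchy of nets can be
built by passing through all $O(\log\Phi)$ scales \cite{kl,ggn}. However,
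$\Phi$ is not bounded by any function of the number $n$ of points, and
the difficulty is to replace $\log\Phi$ by $\log n$.

Har-Peled and Mendel did so in several stages. They use separating rings
to compute a coarse spanner, and turn it into a coarse ultrametric. The
ultrametric guides the computation of an approximate greedy permutation,
which is then converted into the tree. Cole and Gottlieb \cite{cg}
maintain a related hierarchy dynamically, using centroid paths and biased
skip lists.

Two later works aim at simplicity. Chubet, Sheehy and Sheth \cite{css}
construct the related greedy tree deterministically, by recursive
merging. A merge runs Clarkson's algorithm on tree nodes, using an
approximate finite Voronoi diagram and a bucket queue. Closest to this
paper is the work of Jahanseir and Sheehy \cite{js}, who insert the
points in random order. They maintain a semi-compressed net-tree, with
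its parent, child and neighbor links, and keep every uninserted point in
a cell of an approximate Voronoi diagram. The cost of updating the cells
is bounded by a backwards analysis that charges it to specially defined
random events.

\paragraph{Our results.}
We reprove the theorem of \cite{hm}, with the same definition of the
tree, the same running time and the same model of computation
(Theorem~\ref{thm:main}). We too insert the points in random order. But
we keep no information about uninserted points, never delete or rewire
anything, and build the tree only at the end.

The new ingredient is the rule for locating a point $x$. At each scale
the search moves to the \emph{earliest} net point near $x$, rather than
to the nearest one. This point precedes every input point in a slightly
smaller ball around $x$, which has two consequences. First, every point
the search may need next comes later in the order, so it suffices for
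each point to list its later neighbors. Second, the search spends a step
on a scale only if the earliest point of a ball around $x$ falls outside
a smaller concentric ball. The probabilities of these events sum to
$O(\log n)$.

\paragraph{Ideas taken from earlier work.}
Nested nets with lists of nearby net points come from \cite{kl,ggn}.
Searches that move forward in an ordering appear in the metric skip lists
of Karger and Ruhl \cite{kr}, for a random order and growth restricted
metrics. They also appear in the graphs of Har-Peled, Raichel and Robson
\cite{hrr}, for the greedy order. (The latter search depends on the
spread, which Giliberti et~al.\ \cite{ghsv} remove using external
data-structures.) The telescoping sum is of the kind used by
Fakcharoenphol, Rao and Talwar \cite{frt}, and is related to Cohen's
bound on least-element lists \cite{cohen}. Obtaining the packing property
by choosing nearest parents, as in Section~\ref{sec:tree}, follows
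\cite{hm,js}. The proof below uses no result of these papers.

\section{Preliminaries}

Let $P$ be a set of $n\ge 2$ points in a metric space with distance $d$,
and let $\Ball(x,r)=\{y\in P : d(x,y)\le r\}$. The \emph{doubling
constant} $\lambda$ is the least number such that every ball can be
covered by $\lambda$ balls of half its radius, and $\dim=\log_2\lambda$.
It does not matter below whether $\lambda$ refers to $P$ or to the
ambient space.

Fix a constant $\tau\ge 11$, and put
$\kappa=\lambda^{\ceil{\log_2 6\tau}}=2^{O(\dim)}$. A ball of radius
$3\tau r$ can be covered by $\kappa$ balls of radius at most $r/2$.
Therefore
\begin{equation}\label{eq:pack}
    \text{a subset of $\Ball(x,3\tau r)$ whose pairwise distances exceed
    $r$ has at most $\kappa$ points.}
\end{equation}
This is our only use of the dimension.

\subsection{Net-trees}

\begin{defn}[\cite{hm}]\label{def:tree}
    A \emph{net-tree} of $P$ is a rooted tree with leaf set $P$, in which
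    every internal vertex has two or more children. Write $P_v$ for the
    leaves below $v$, and $\parent(v)$ for the parent of $v$. Each vertex
    $v$ carries a representative $\rep_v\in P_v$ and a level $\ell(v)$,
    which is $-\infty$ for leaves and an integer otherwise. Levels
    strictly increase towards the root, and the following hold.
    \begin{description}
        \item[Covering:]
        $P_v\subseteq
        \Ball\bigl(\rep_v,\frac{2\tau}{\tau-1}\,\tau^{\ell(v)}\bigr)$
        for every $v$.
        \item[Packing:]
        $\Ball\bigl(\rep_v,\frac{\tau-5}{2(\tau-1)}\,
        \tau^{\ell(\parent(v))-1}\bigr)\subseteq P_v$
        for every $v$ other than the root.
        \item[Inheritance:] every internal vertex has the same
        representative as one of its children.
    \end{description}
\end{defn}

\subsection{The computational model}

We work in the floating-point word RAM of \cite{hm}. Distance
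evaluations, arithmetic, rounding, logarithms, exponentials and random
numbers take unit time, and numerical errors are ignored, as they are
there. The index of a point and the exponent of a distance each fit in a
word.

We use one standard tool, hashing \cite{cw,dkm}. A dictionary with keys
of $O(1)$ words can be kept in linear space, so that any fixed sequence
of $m$ insertions and lookups takes $O(m)$ expected time.

\section{Computing Net-Trees by a Forward Search}

\begin{theorem}\label{thm:main}
    A net-tree of a set $P$ of $n$ points of doubling dimension $\dim$
    can be constructed in $2^{O(\dim)}n\log n$ expected time. The
    algorithm does not need to know $\dim$.
\end{theorem}

Section~\ref{sec:nets} defines nested nets from an ordering of $P$, and
Section~\ref{sec:search} computes them. Section~\ref{sec:time} bounds the
running time, and Section~\ref{sec:tree} reads off the tree. Randomness
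plays no role in correctness.

\subsection{The nets of an ordering}\label{sec:nets}

Let $p_1\prec p_2\prec\dots\prec p_n$ be a uniformly random ordering of
$P$. We define a value $g(x)$ for every point, by induction along the
order, and for each integer $\ell$ we write
\[
    N_\ell=\{x\in P : g(x)>\ell\}.
\]
Set $g(p_1)=\infty$. A later point $x$ is \emph{covered at level $\ell$}
if $d(x,y)\le\tau^\ell$ for some $y\in N_\ell$ with $y\prec x$. Let
$g(x)$ be the lowest level at which $x$ is covered. It exists, since
$p_1$ covers $x$ at all high levels and nothing covers $x$ at very low
levels. Clearly $N_{\ell+1}\subseteq N_\ell$.

A \emph{parent map} $f$ assigns to each $x\ne p_1$ a point
$f(x)\in N_{g(x)}$ with $d(x,f(x))\le\tau^{g(x)}$. Since $g(f(x))>g(x)$,
the sequence $x,f(x),f(f(x)),\dots$ ends at $p_1$. Let $f_\ell(x)$ be the
first term of this sequence that lies in $N_\ell$.

\begin{lemma}\label{lem:nets}
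    For every integer $\ell$ and every $x\in P$:
    \begin{enumerate}[(i)]
        \item Distinct points of $N_\ell$ are more than $\tau^\ell$
        apart.
        \item $d(x,f_\ell(x))\le\frac{\tau}{\tau-1}\,\tau^\ell$ for every
        parent map $f$.
        \item There is $y\in N_\ell$ with $y\preceq x$ and
        $d(x,y)\le 1.1\,\tau^\ell$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (i) The later of the two points is not covered at level $\ell$.
    (ii) The steps from $x$ to $f_\ell(x)$ have lengths at most $\tau^m$,
    for distinct integers $m\le\ell$.
    (iii) Apply (ii) to a map that sends each $z\neq p_1$ to an earlier
    point covering it at level $g(z)$.
\end{proof}

\subsection{The search}\label{sec:search}

For $y\in N_{\ell+1}$, define the list of later neighbors
\[
    L(y,\ell)=\{z\in N_\ell : z\succ y,\ d(y,z)\le 3\tau^{\ell+1}\}.
\]
By Lemma~\ref{lem:nets}(i) and \eqref{eq:pack}, the set
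$\{y\}\cup L(y,\ell)$ has at most $\kappa$ points.

\begin{defn}
    A point $a\in N_{\ell+1}$ is a \emph{guide for $x$ at level $\ell$}
    if $d(x,a)\le 2\tau^{\ell+1}$ and no point of $\Ball(x,3\tau^\ell)$
    precedes $a$.
\end{defn}

\begin{lemma}\label{lem:guide}
    For every integer $\ell$ and every $x\in P$:
    \begin{enumerate}[(i)]
        \item If $a$ is a guide for $x$ at level $\ell$, then
        $N_\ell\cap\Ball(x,3\tau^\ell)\subseteq\{a\}\cup L(a,\ell)$.
        \item The set $N_\ell\cap\Ball(x,2\tau^\ell)$ is not empty, and
        its earliest point is a guide for $x$ at level $\ell-1$.
        \item If $a$ is a guide for $x$ at level $\ell$, and
        $d(x,a)\le\tau^k$ for an integer $k\le\ell$, then $a$ is a guide
        for $x$ at level $k$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (i) Every $z\in\Ball(x,3\tau^\ell)$ has $z\succeq a$ and
    $d(a,z)\le 2\tau^{\ell+1}+3\tau^\ell\le 3\tau^{\ell+1}$.

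    (ii) Let $z\in\Ball(x,3\tau^{\ell-1})$; for instance, $z=x$. By
    Lemma~\ref{lem:nets}(iii), some $y\in N_\ell$ with $y\preceq z$ has
    $d(x,y)\le 3\tau^{\ell-1}+1.1\,\tau^\ell\le 2\tau^\ell$. So the set
    is not empty, and its earliest point $b$ satisfies
    $b\preceq y\preceq z$.

    (iii) We have $N_{\ell+1}\subseteq N_{k+1}$ and
    $\Ball(x,3\tau^k)\subseteq\Ball(x,3\tau^\ell)$.
\end{proof}

\paragraph{The algorithm.}
The lists are kept in a dictionary under the keys $(y,\ell)$, and an
absent key stands for an empty list. Starting from an empty dictionary,
we call $\Insert(x)$ for $x=p_2,\dots,p_n$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
    $\Insert(x)$
    \begin{enumerate}
        \setlength{\itemsep}{0pt}
        \item $a\leftarrow p_1$, \ $\ell\leftarrow\infty$.
        \item $\ell\leftarrow\min\{\ell-1,\ \ceil{\log_\tau d(x,a)}\}$.
        \hfill (We say that $x$ \emph{visits} level $\ell$.)
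        \item $a_\ell\leftarrow a$, \
        $Z_\ell\leftarrow\{z\in\{a\}\cup L(a,\ell) :
        d(x,z)\le 3\tau^\ell\}$.
        \item If $Z_\ell$ has a point within $2\tau^\ell$ of $x$, set $a$
        to the earliest such point and go to step~2.
        \item Set $g(x)$ to the lowest visited $\ell$ such that $Z_\ell$
        has a point within $\tau^\ell$ of $x$.\\
        Record $a(x)\leftarrow a_{g(x)}$.
        \item For every visited $\ell\le g(x)$ and every $y\in Z_\ell$,
        append $x$ to $L(y,\ell-1)$.
    \end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:correct}
    The algorithm computes all the values $g(x)$ and all the lists
    $L(y,\ell)$. Moreover, whenever $x$ visits a level $\ell$, the point
    $a_\ell$ is a guide for $x$ at level $\ell$.
\end{lemma}

\begin{proof}
    Assume inductively that when $\Insert(x)$ starts, each stored list
    consists of those points of the true list that precede $x$. For every
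    integer $\ell$, let
    \[
        Z^*_\ell=\{y\in N_\ell\cap\Ball(x,3\tau^\ell) : y\prec x\}.
    \]

    We claim that in step~3, $a$ precedes $x$ and is a guide for $x$ at
    level $\ell$. By Lemma~\ref{lem:guide}(i), this gives
    $Z_\ell=Z^*_\ell$. The claim is clear at the first visit, where
    $a=p_1$. Suppose it holds at level $\ell$ and the search continues.
    Then step~4 picks the earliest point of
    $N_\ell\cap\Ball(x,2\tau^\ell)$, and this point precedes $x$. By
    Lemma~\ref{lem:guide}(ii) and (iii), it is a guide at the level
    chosen next in step~2. This proves the claim. The search stops, since
    $Z^*_\ell$ is empty for all sufficiently low $\ell$.

    Next, we show that every level $m$ that is not visited has
    $Z^*_m=\emptyset$ or $m>g(x)$. Let $\ell$ be the last visited level.
    \begin{itemize}
        \item Suppose $m<\ell$. As the search stopped, the earliest point
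        of $N_\ell\cap\Ball(x,2\tau^\ell)$ does not precede $x$. That
        point is a guide at level $\ell-1$, so no point of
        $\Ball(x,3\tau^{\ell-1})$ precedes $x$. Hence $Z^*_m=\emptyset$.
        \item Suppose $m>\ell$. Then step~2 jumped over $m$, to a level
        $k=\ceil{\log_\tau d(x,a)}<m$. By the claim, $a\prec x$ and
        $a\in N_k$. So $x$ is covered at level $k$, and $g(x)\le k<m$.
    \end{itemize}
    In particular, level $g(x)$ is visited, so step~5 is correct.
    Finally, by the definition of the lists, $x$ belongs to $L(y,m-1)$
    exactly when $y\in Z^*_m$ and $m\le g(x)$. All such levels $m$ are
    visited, so step~6 adds $x$ to exactly the right lists.
\end{proof}

\subsection{The running time}\label{sec:time}

\begin{lemma}\label{lem:visits}
    Every fixed point $x\in P$ visits at most $3\ln n$ levels in
    expectation.
\end{lemma}

\begin{proof}
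    Let $n_\ell=|\Ball(x,\tau^\ell)|$. Suppose that $x$ visits level
    $\ell$. Step~2 gives $d(x,a_\ell)>\tau^{\ell-1}$. Since $a_\ell$ is a
    guide, it lies in $\Ball(x,\tau^{\ell+2})$ and precedes every point
    of $\Ball(x,\tau^{\ell-1})$. Thus the earliest point of
    $\Ball(x,\tau^{\ell+2})$ is not in $\Ball(x,\tau^{\ell-1})$. These
    two balls do not depend on the ordering, so
    \[
        \Pr[x\text{ visits }\ell]\ \le\ 1-\frac{n_{\ell-1}}{n_{\ell+2}}
        \ \le\ \ln n_{\ell+2}-\ln n_{\ell-1}.
    \]
    We have $n_\ell=1$ for all low levels and $n_\ell=n$ for all high
    levels. Hence the sum over all integers $\ell$ telescopes to
    $3\ln n$.
\end{proof}

A visit, including its share of steps~5 and~6, handles at most $\kappa$
points and makes $O(\kappa)$ dictionary operations. The sequence of these
operations depends only on the ordering, and not on the random bits of
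the dictionary. So all the insertions together take $O(\kappa\,n\log n)$
expected time.

\subsection{Extracting the tree}\label{sec:tree}

For $x\ne p_1$, let $f(x)$ be a point of $N_{g(x)}$ nearest to $x$. Since
$x$ is covered at level $g(x)$, this is a parent map. The point $f(x)$
may come after $x$ in the order, so we compute it once all the points are
inserted. The recorded point $a(x)$ is a guide for $x$ at level $g(x)$.
By Lemma~\ref{lem:guide}(i), we may therefore take $f(x)$ to be the point
of $\{a(x)\}\cup L(a(x),g(x))$ nearest to $x$. This takes $O(\kappa n)$
expected time overall.

The vertices of the tree $T$ are the leaves $(y,-\infty)$, for $y\in P$,
and the distinct pairs $(f(x),g(x))$, for $x\ne p_1$. The vertex
$(y,\ell)$ has representative $y$ and level $\ell$; note that
$\ell<g(y)$. Link the vertices with representative $y$ into a path, in
order of increasing level, each being a child of the next. For
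$y\ne p_1$, make the top of this path a child of $(f(y),g(y))$. Sorting
the pairs builds $T$ in $O(n\log n)$ time.

\begin{lemma}\label{lem:tree}
    $T$ is a net-tree of $P$.
\end{lemma}

\begin{proof}
    Levels strictly increase from child to parent, and only the top of
    the path of $p_1$ has no parent. So $T$ is a rooted tree, and clearly
    $\rep_v\in P_v$. An internal vertex $(f(x),g(x))$ has a child on its
    own path, which gives inheritance. The top of the path of $x$ is a
    second child.

    On the way from a leaf $x$ to the root, the representative changes
    from $z$ to $f(z)$ exactly on entering level $g(z)$. Hence the last
    vertex of level at most $m$ on the way has representative $f_m(x)$.
    The vertices $v$ with $\ell(v)\le m<\ell(\parent(v))$ lie on
    different paths, and so have distinct representatives. (For the root,
    read $\ell(\parent(v))=\infty$.) It follows that for each such $v$,
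    \begin{equation}\label{eq:cluster}
        \rep_v\in N_m\qquad\text{and}\qquad
        P_v=\{x\in P : f_m(x)=\rep_v\}.
    \end{equation}

    \emph{Covering.} This is trivial for a leaf. For an internal vertex
    $v$, take $m=\ell(v)$ in \eqref{eq:cluster} and apply
    Lemma~\ref{lem:nets}(ii).

    \emph{Packing.} Let $v$ be a vertex other than the root, and put
    $y=\rep_v$ and $m=\ell(\parent(v))-1$. Suppose that
    $d(x,y)\le\frac{\tau-3}{2(\tau-1)}\tau^m$, a radius slightly larger
    than required. By Lemma~\ref{lem:nets}(ii), the point $z=f_{m-1}(x)$
    satisfies
    \[
        d(z,y)\ \le\ \frac{\tau^m}{\tau-1}
        +\frac{\tau-3}{2(\tau-1)}\,\tau^m\ =\ \frac{\tau^m}{2}.
    \]
    By Lemma~\ref{lem:nets}(i), $y$ is then the unique point of $N_m$
    nearest to $z$. If $z\in N_m$, then $z=y$. Otherwise $g(z)=m$, and so
    $f(z)=y$. In both cases $f_m(x)=y$, and $x\in P_v$ by
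    \eqref{eq:cluster}.
\end{proof}

The total expected time is $O(\kappa\,n\log n)=2^{O(\dim)}n\log n$, and
no step of the algorithm refers to $\dim$. This completes the proof of
Theorem~\ref{thm:main}.

\begin{remark}
    The space used is $O(\kappa n)$. Indeed, if $z\in L(y,\ell)$, then
    $d(y,z)<\tau^{\ell+2}$, so one of the two points has
    $g\in\{\ell+1,\ell+2\}$. Charge the entry to that point. Each point
    is charged for at most two values of $\ell$, and by \eqref{eq:pack}
    at most $\kappa$ times for each. Also, a call to $\Insert$ visits
    only levels with $n_{\ell-1}<n_{\ell+2}$, and there are at most $3n$
    of them.
\end{remark}

\section{Concluding Remarks}

The bound of Lemma~\ref{lem:visits} holds in every metric space. The
doubling dimension affects only the length of the list scanned at each
step.

Hashing serves only to fetch the list of a given point at a given level.
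With a balanced search tree in its place, the expected running time is
$2^{O(\dim)}n\log n+O(n\log^2 n)$. Unlike the algorithms of
\cite{cg,css}, ours is randomized. It would be interesting to know
whether an ordering for which the searches are short on average can be
found by an equally simple deterministic rule.

\end{document}
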